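# Velocity pinning, megastability and an integer rule for driven transitions in a retarded harmonic oscillator

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the oscillator with velocity-dependent delay for which López and Valani predicted, by averaging and simulation, infinitely many limit cycles and pulse-driven jumps between them. Averaging fails on large orbits, because the velocity becomes pinned once per half-cycle. We show that pinning rounds the velocity to a lattice, and use this to treat the untruncated equation rigorously at any fixed, sufficiently small delay. Exactly one damping coefficient $\zeta_c$ admits an unbounded family of periodic orbits, and there the equation has an infinite ladder of exponentially stable limit cycles. This coefficient differs from the averaging value by a cubic term in the delay, which we compute. Away from $\zeta_c$, the ladder ends at a level proportional to $1/|\zeta-\zeta_c|$. Under forcing, the level changes in each half-cycle by an explicit integer. This yields amplitude-locking plateaus, and a single resonant pulse connects any two high levels in either direction.

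## I. Introduction

A classical oscillator can have discrete energy levels if it both absorbs and dissipates energy, since gain and loss then balance only on isolated orbits. When infinitely many such orbits attract, the system is called megastable [1]. Delayed self-forces are a natural source of this balance, and have been used to build classical analogs of quantization [2–4].

López and Valani [2] proposed the model

$$\ddot x+\zeta\dot x+kx+\alpha\,x\big(t-\tau_0\cos^2\lambda\dot x\big)=F_{\rm ext}(t).\tag{1}$$

They expanded the delay to first order and averaged the resulting equation. This predicted megastability at $\zeta=\alpha\tau_0/2$, and a number of levels proportional to $(\zeta-\alpha\tau_0/2)^{-2/3}$ slightly above that value. Their simulations showed that finite pulses cause jumps between levels, with plateaus in the response. Neither approximation is uniform in the amplitude, so their argument does not decide whether Eq. (1) has infinitely many levels. Their later work [3,4] also relies on averaging and simulation.

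Infinitely many stable cycles have been established for other equations, notably $\ddot x+\mu\sin\dot x+x=0$ [5–7] and the Duffing oscillator with constant delay [8]. Infinitely many periodic orbits were recently found in a model with two delays [9], and switching among a few delay-induced cycles is studied in [10]. These results do not cover Eq. (1), whose oscillating force grows with the amplitude.

Here we fix a small $\tau_0$ and let the amplitude grow. We prove that Eq. (1) is megastable at a single damping,

$$\zeta_c=\frac{\alpha\tau_0}{2}+\frac{\alpha(7\alpha-5k)}{96}\,\tau_0^3+O(\tau_0^4\log^2\tau_0),\tag{2}$$

and that the height of the ladder diverges with exponent $1$, rather than $2/3$, as $\zeta\to\zeta_c$. We then obtain an exact selection rule for driven transitions between high levels.

Two of our tools have precedents. Harmonic means govern the homogenization of scalar differential equations [11,12], although the general estimates do not resolve a single fast period, as we must. Phase slips through a fold have been studied for slow-fast flows on the torus [13] and, by Airy matching, for the Adler equation [14]. We prove the version we need and couple it to the delayed feedback.

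Section II constructs the shape of the large orbits, and Sec. III proves megastability. Section IV determines the extent of the spectrum and derives Eq. (2). Sections V and VI treat driven transitions and resonance, and Sec. VII concludes.

## II. The retarded oscillator at large amplitude

Let $k,\zeta\ge0$, $\alpha,\lambda>0$ and $\omega^2=k+\alpha$. We take $\omega t$ and $2\lambda\omega x$ as the new time and position. We rename $\zeta/\omega$, $\alpha/\omega^2$ and $\omega\tau_0$ as $\zeta$, $\alpha$ and $\tau_0$, and put $f=2\lambda F_{\rm ext}/\omega$. Equation (1) becomes, exactly,

$$\dot x=y,\qquad \dot y=-x-\zeta y+\alpha\int_0^{\tau(y)}y(t-s)\,ds+f(t),\qquad \tau(y)=\frac{\tau_0}{2}(1+\cos y).\tag{3}$$

The state consists of $x(t)$ and the continuous history of $y$ on $[t-\tau_0,t]$. On this space the right-hand side is $C^1$ and grows at most linearly. Solutions are therefore unique, exist for all forward time, and are $C^1$ in their initial data [15]. Forces $f$ are piecewise continuous. The equation is invariant under $(x,y,f)\to-(x,y,f)$.

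We write $\epsilon=\alpha\tau_0/2$ and $\sigma=\sqrt{\tau_0}$. Constants $C$, and those implicit in $O$ and $\asymp$, depend only on $\alpha$; in a hypothesis, $C$ is taken sufficiently large. Constants $K$ may also depend on $\tau_0$. **Throughout, $0<\tau_0\le\tau_*(\alpha)$ is fixed, and the thresholds $R_*$ and $n_*$ are sufficiently large in terms of $\alpha$ and $\tau_0$.**

On a large orbit, $y$ runs through many periods of $\tau$ and lingers where its acceleration is small. The appropriate average is thus the harmonic mean. Let $\langle\cdot\rangle$ denote the ordinary mean over $u\in[0,2\pi]$. For a periodic Lipschitz function $g(u)$, set

$$\bar g=\langle1/g\rangle^{-1}\ \text{ if $g$ has no zero},\qquad \bar g=0\ \text{ otherwise}.$$

This mean lies between the extremes of $g$ and is nondecreasing in $g$. It is continuous on uniformly Lipschitz families, because $\langle1/|g|\rangle$ diverges as a zero forms.

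**Lemma 1.** *There are $\zeta_c=O(\tau_0)$, $T=\pi+O(\tau_0)$ and a $C^2$ function $X$ with $X(t+T)=-X(t)$ such that $Y=\dot X$ satisfies*

$$\dot Y=\bar g(t),\qquad g(t,u)=-X(t)-\zeta_cY(t)+\alpha\int_0^{\tau(u)}Y(t-s)\,ds.\tag{4}$$

*Moreover $Y(0)=0$, $\max Y=1$, and $X=-\cos t+O(\tau_0)$ in $C^2$ on bounded intervals.*

*Proof.* Put $\Omega_c=\pi/T$, $\theta=\Omega_ct$ and $X=-\cos\theta+Z(\theta)$, where $Z(\theta+\pi)=-Z(\theta)$ and $Z$ has no first harmonic. With $H=\bar g+X$, Eq. (4) is equivalent to

$$Z=(\Omega_c^2\partial_\theta^2+1)^{-1}H^\perp,\quad \Omega_c^2=1+\frac2\pi\int_0^\pi H\cos\theta\,d\theta,\quad \zeta_c=\frac{2}{\pi\Omega_c}\int_0^\pi(H+\zeta_cY)\sin\theta\,d\theta,$$

where $H^\perp$ is $H$ without its first harmonic. We have $|H+\zeta_cY|\le\alpha\tau_0\max|Y|$. The inverse operator is bounded from $C^0$ to $C^2$, uniformly for $\Omega_c$ near $1$.

The right-hand sides therefore define a continuous compact self-map of the convex set $|\zeta_c|\le4\alpha\tau_0$, $|\Omega_c-1|+\|Z\|_{C^1}\le C\tau_0$. Schauder's theorem gives a solution. A time shift and a rescaling, both symmetries of Eq. (4), normalize it. ∎

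We fix one such solution and work on $-1\le t\le T+1$. The function $g$ is even in $u$, and

$$g=\cos t+O(\tau_0),\qquad \partial_tg=-\sin t+O(\tau_0),\qquad \partial_ug=-\epsilon\sin u\;Y(t-\tau(u)).\tag{5}$$

Let $t_1<t_2$ be the zeros of $g(\cdot,\pi)$ and $g(\cdot,0)$. Both equal $\pi/2+O(\tau_0)$, and $t_2-t_1\asymp\tau_0$. On the *pinning interval* $[t_1,t_2]$ we have $\bar g=0$ and $Y=1$.

Let $d$ be the distance from $t$ to this interval. For $d>0$, Eq. (5) gives

$$|g|\asymp d+\tau_0(1\pm\cos u),\qquad |\bar g|\asymp\sqrt{d(d+\tau_0)},\qquad |\partial_t^ig|\le Cd^{-i}|g|\quad(i=1,2),\tag{6}$$

with the upper sign before pinning and the lower sign after it. For $i=2$, note that the bound for $i=1$ implies $|\ddot Y|\le C|\bar g|/d$, and hence $|\partial_t^2g|\le C/d$.

## III. Quantization of orbits by pinning

### A. Passage through the pinning interval

Define the lattice

$$r_n=2\pi n+\pi/2,$$

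and let $\mathcal Q(b)$ be the lattice point nearest to $b$. We write $a\approx_\delta\mathcal Q(b)$ when

$$\mathcal Q(b-\delta)-\delta\le a\le\mathcal Q(b+\delta)+\delta.$$

This always implies $|a-b|\le\pi+2\delta$. If $|b-r_n|<\pi-\delta$, it implies $|a-r_n|\le\delta$. Put $t_\pm=\pi/2\pm\sigma$ and $h=R^{-1/3}$.

**Lemma 2.** *Let $R\ge R_*$ and $\dot y=Rg(t,y)+e(t)$, where $|e|\le E$ and $1\le E\le\sigma^{5/4}R$. Put $v=y-RY$.*

*(i) On any interval $[t',t]$ where $d\ge\sigma/2$, we have $v(t)-v(t')=\int_{t'}^te+O(\sigma E)$.*

*(ii) On $[t_-,t_+]$, we have $|v(t)-v(t_-)|\le C+C\sigma E$.*

*(iii) $R+v(t_+)\approx_{C\sigma E}\mathcal Q\big(R+v(t_-)\big)$.*

*(iv) If $|R+v(t_-)-r_n|\le\pi-C\sigma E$, then $h\le y-2\pi n\le\pi-h$ on $[t_1+Lh^2,\,t_2-Lh^2]$, for a large $L$ independent of $R$.*

*Proof. Step 1: a uniform phase.* For $d>0$ let

$$\Phi(t,u)=\int_0^u\frac{\bar g(t)}{g(t,u')}\,du',\qquad P(t)=\Phi(t,y(t))+R(1-Y(t)).$$

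The function $\Phi-u$ is odd and periodic in $u$, and $|\Phi-u|<\pi$. Also $\dot P=\partial_t\Phi+e\,\partial_u\Phi$.

Both $g$ and $\partial_tg$ vary with $u$ by $O(\tau_0)$. Hence, for $d\ge\sigma/2$,

$$\Phi-u=O(\sigma),\qquad \partial_u\Phi=1+O(\sigma),\qquad \partial_t\Phi=O(\tau_0/d^2).$$

There $P=R+v+O(\sigma)$, and (i) follows.

Closer to pinning we use a cancellation. Let $\gamma$ be either $\partial_t\Phi$ or $\partial_t\log(g/\bar g)$. Then $\langle\gamma/g\rangle=0$: the first function is odd, and for the second we differentiate $\langle\bar g/g\rangle=1$. By Eq. (6), $|\gamma|\le C/d$ and $|\partial_t\gamma|\le C/d^2$.

Thus $\Psi=R^{-1}\int_0^u\gamma/g\,du'$ is periodic in $u$, with $|\Psi|\le K/(Rd^{3/2})$ and $|\partial_t\Psi|\le K/(Rd^{5/2})$. Along the solution, $\dot\Psi=\gamma+e\gamma/(Rg)+\partial_t\Psi$. For $E\le K$ this gives

$$\Big|\int\gamma(t,y(t))\,dt\Big|\le\frac{K}{Rd_0^{3/2}}\tag{7}$$

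over any interval on which $d\ge d_0>0$.

*Step 2: entry, for $e=0$.* By periodicity we may take $n=0$. Near $t_1$,

$$g(t,u)=4B(u)\cos^2(u/2)-A(t,u)(t-t_1),$$

with $A$ and $B$ continuous and positive. Let $A_0=A(t_1,\pi)$, $B_0=B(\pi)$, $\ell=(R^2A_0B_0)^{-1/3}$ and $\eta=(A_0/RB_0^2)^{1/3}$. Introduce $S$ and $\psi$ by

$$t=t_1+\ell S,\qquad 2\tan\frac{y-\pi}{2}=\eta\tan\frac\psi2,$$

with $\psi=y-\pi$ at multiples of $\pi$. Then

$$\frac{d\psi}{dS}=\frac{2B}{B_0}\sin^2\frac\psi2-\frac{2A}{A_0}S\Big(\cos^2\frac\psi2+\frac{\eta^2}{4}\sin^2\frac\psi2\Big).\tag{8}$$

For bounded $S$, this field is bounded, and it is bounded below by a positive constant near $\psi\equiv\pi$ (mod $2\pi$). Away from those points it converges locally uniformly as $R\to\infty$. By Arzelà–Ascoli, solutions with bounded data have locally uniform subsequential limits, and these solve the limiting equation. For $z=\tan(\psi/2)$, that equation is

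$$z'=z^2-S,\qquad\text{that is,}\qquad z=-w'/w,\quad w''=Sw.$$

For fixed $S<0$, dominated convergence in Eq. (8) gives $R\ell\bar g\to2|S|^{1/2}$ and

$$P\to P_\infty(S)=\pi+\chi+\tfrac43|S|^{3/2},\qquad \tan(\chi/2)=z/|S|^{1/2},$$

where $\chi=\psi$ at multiples of $\pi$. By Eq. (7), $|P(t)-P(t_-)|\le K|S|^{-3/2}$. Hence $P_\infty(-\infty)$ is the limit of $P(t_-)$.

Consider $w=\mathrm{Ai}$, on the branch with $0<\psi<\pi$ for $S\ge0$. At the $j$th zero $a_j$ of $\mathrm{Ai}$ we have $\chi=-(2j-1)\pi$, and $\frac23|a_j|^{3/2}=\pi(j-\frac14)+o(1)$ [16]. This solution therefore has $P_\infty(-\infty)=3\pi/2$.

Any limit solution with $-\pi/2<P_\infty(-\infty)<3\pi/2$ lies strictly between this one and its translate by $-2\pi$. Its $w$ contains $\mathrm{Bi}$, so $z\sim-\sqrt S$ and $-\pi<\psi<0$ for large $S$.

Apply this to the two solutions with $P(t_-)=\pi/2\pm(\pi-\sigma)$. Scalar flows preserve order, so every solution with $|P(t_-)-\pi/2|\le\pi-\sigma$ satisfies

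$$h\le y(t_1+Lh^2)\le\pi-h\tag{9}$$

for large fixed $L$ and $R\ge R_*$. Such a solution stays in $(0,\pi)$ until $t_2$, because $g(t,\pi)<0<g(t,0)$ inside the pinning interval.

*Step 3: exit, for $e=0$.* The function $\pi+y(-t)$ solves an equation of the same type, with $g$ replaced by $-g(-t,u-\pi)$ and $P$ by $P+\pi$. Apply Step 2 to it. The solutions with $P(t_+)=\pi/2+\sigma$ and $P(t_+)=\pi/2-\sigma$ lie, at the midpoint of the pinning interval, in $(\pi,2\pi)$ and $(-\pi,0)$ respectively. The solutions trapped in Step 2 lie between them. Therefore

$$|P(t_-)-r_n|\le\pi-\sigma\quad\Longrightarrow\quad|P(t_+)-r_n|\le\sigma.$$

Order preservation now gives (iii) for every solution.

The difference of two solutions changes by at most $2\pi$, so it suffices to prove (ii) for one solution on each side of pinning. Before pinning, take $P(t_-)=\pi/2$.

- For $S\le-L$, Eq. (7) gives $|P-\pi/2|\le1$.
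- For $-L\le S\le0$, use convergence to the limit solution. For that solution, $\psi+\frac43|S|^{3/2}$ is bounded on $S\le0$ by an absolute constant.

During pinning, $Y=1$ and $y$ moves by at most $2\pi$. After pinning we use the time reversal.

*Step 4: general $e$.* Put $\delta=2E/R\le\sigma/4$. Since $\partial_tg\le-1/2$ near $\pi/2$,

$$Rg(t+\delta,u)\le Rg(t,u)+e(t)\le Rg(t-\delta,u).$$

Thus $y$ lies between two unforced solutions, shifted in time by $\pm\delta$, that agree with $y$ at $t_-$. Here $|\dot Y|\le C\sigma$, so each shift changes $RY$ by $O(\sigma E)$. This proves (ii) and (iii).

Under the hypothesis of (iv), $E\le K$ and $\delta=o(h^2)$, so Eq. (9) still holds. On the stated time interval,

$$Rg(t,\pi-h)+e<0<Rg(t,h)+e$$

for large $L$. This proves (iv). ∎

### B. The half-cycle map

We describe a turning point, with $y(0)=0$ and $x(0)<0$, by its amplitude and its deviation from the limiting shape:

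$$R=\frac{x(0)}{X(0)},\qquad D=\max_{-\tau_0\le s\le0}|y(s)-RY(s)|.$$

Let $T'$ be the next zero of $y$. Let $R'$ and $D'$ describe the state there after the reflection $(x,y)\to-(x,y)$.

**Proposition 3.** *Let $\zeta=\zeta_c$, $R\ge R_*$ and $M=1+D+\sup|f|\le\sigma^{3/2}R$. Put*

$$I^-=\int_0^{\pi/2}f\sin t\,dt,\qquad I^+=\int_{\pi/2}^{\pi}f\sin t\,dt.$$

*Then $(x,y)=R(X,Y)+O(M)$ on $[0,T+1]$, and*

$$R'-I^+\approx_{C\sigma M}\mathcal Q(R+I^-),\qquad D'=O(\sigma M),\tag{10}$$

$$T'=T-\frac1R\Big(\int_0^\pi f\cos t\,dt+O(\sigma M)\Big).\tag{11}$$

*Proof.* Let $\xi=x-RX$ and $v=y-RY$. Then $\dot y=Rg(t,y)+e$, where

$$e=f-\xi-\zeta_cv+\alpha\int_0^{\tau(y)}v(t-s)\,ds.$$

Set $V(t)=\max_{[0,t]}|v|$ and $E(t)=M+\max_{[0,t]}|e-f|$. As long as $E\le\sigma^{5/4}R$, the formula for $e$ and Lemma 2(i),(ii) give

$$E\le2M+\int_0^tV+C\tau_0V,\qquad V\le C+\int_0^tE+C\sigma E.$$

Gronwall's inequality yields $E+V\le CM$, so the restriction on $E$ is never reached.

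Outside $(t_-,t_+)$, Lemma 2(i) says that $\dot\xi=v$ and $\dot v=f-\xi$ hold in integrated form, with error $O(\sigma M)$. Inside, $\xi$ changes by $O(\sigma M)$. Variation of constants gives, up to $O(\sigma M)$,

$$v(t_-)=I^-,\qquad \xi(t_+)=\int_0^{\pi/2}f\cos t\,dt,\qquad \xi(T)=v(t_+)+I^+,\qquad v(T)=-\int_0^\pi f\cos t\,dt.$$

We have $y=RY+O(M)$ and $\dot y=R(\cos t+O(\sigma))$. The next zero of $y$ is therefore transversal, and $T'-T=(v(T)+O(\sigma M))/R$. This is Eq. (11).

Next, $x(T')=x(T)+O(M^2/R)$, so $R'=R+\xi(T)+O(\sigma M)$. Lemma 2(iii) then gives the first part of Eq. (10).

Finally, $y(T'+s)-R'Y(T+s)$ vanishes at $s=0$. For $-\tau_0\le s\le0$, the term $v(T'+s)$ varies by $O(\sigma M)$. The terms $R\,[Y(T'+s)-Y(T+s)]$ and $(R-R')Y(T+s)$ vary by $O(\tau_0M)$. Hence $D'=O(\sigma M)$. ∎

The unforced equation with $\zeta=\zeta_c+\nu$ and $\nu=O(\tau_0)$ is the case $f=-\nu y$. Gronwall's inequality gives $|y|\le CR$, so Proposition 3 applies with

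$$M\le1+D+C|\nu|R,\qquad I^\pm=-\tfrac\pi4\nu R\,(1+O(\sigma)).\tag{12}$$

### C. Stable limit cycles

**Theorem 1.** *Let $f=0$ and $\nu=\zeta-\zeta_c$. For every $n\ge n_*$ with $|\nu|r_n\le2-C\sigma$, Eq. (3) has an exponentially orbitally stable limit cycle $\Gamma_n$. Its period is $2T+O(1/n)$, and on a half-period $(x,y)=r_n(X,Y)+O(1)$.*

*In particular, at $\zeta=\zeta_c$ every level $n\ge n_*$ exists. The basin of $\Gamma_n$ then contains all turning states with $|R-r_n|\le\pi-C\sigma$ and $D\le1$.*

*Proof.* Consider the closed convex set of turning states

$$\mathcal B_n=\big\{\,|R-r_n+\tfrac\pi4\nu r_n|\le C_1\sigma,\ \ D\le1\,\big\}.$$

On it, $R+I^-=r_n-\frac\pi2\nu r_n+O(\sigma)$, which is within $\pi-C\sigma$ of $r_n$. By Eqs. (10) and (12), the reflected half-cycle map $\Pi$ sends $\mathcal B_n$ into its interior if $C_1$ is large. For $\nu=0$ it also sends the larger set in the statement into $\mathcal B_n$.

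The map $\Pi$ is $C^1$, since the return is transversal and takes longer than $\tau_0$. We show that $\|D\Pi\|=O(\sigma)$ on $\mathcal B_n$. The contraction principle then proves the theorem.

A variation $(p,q)$ of $(x,y)$, initially of norm one, satisfies

$$\dot p=q,\qquad \dot q=aq+b,$$

where

$$a=R\,\partial_ug(t,y)+O(\tau_0),\qquad b=-p+\alpha\int_0^{\tau(y)}q(t-s)\,ds=-(1-\alpha)p(t)-\alpha p(t-\tau(y)).$$

We follow it through three kinds of interval.

*Free motion, $d\ge Lh^2$.* Put $\beta=g(t,y)/\bar g(t)$. Then

$$\frac{d}{dt}\frac q\beta=\tilde a\,\frac q\beta+\frac b\beta,\qquad \tilde a=O(\tau_0)-\partial_t\log\frac g{\bar g}-e\,\frac{\partial_ug}{g}.$$

Equations (5) and (6) give $|\partial_ug/g|\le C\sqrt{\tau_0/d}$. Together with Eq. (7), this shows that every integral of $\tilde a$ in this region is $O(\sigma)$, once $L$ is large.

For $d\ge\sigma/2$ we have $\beta=1+O(\sigma)$. There $(p,q)$ obeys the harmonic oscillator equations in integrated form, with relative error $O(\sigma)$. In particular it is $O(1)$ up to $t_-$.

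Let $\mathcal N=|q(t_-)|+\sup_{[0,t_+]}|b|$. By Eq. (6), $\beta^{\pm1}\le C\sqrt{1+\tau_0/d}$, whose integral over $d\le2\sigma$ is $O(\sigma)$. On $[t_-,t_1-Lh^2]$ we therefore have $|q/\beta|\le C\mathcal N$ and $\int|q|\le C\sigma\mathcal N$.

*The folds, $|t-t_i|\le Lh^2$.* Put $\kappa(u)=g(t_i,u)\pm h^2$, with the upper sign for $i=1$, and let $\beta_i=|\kappa(y)|/h$. Then $h\le\beta_i\le K/h$. At the outer edge of the window, $\beta_i$ and $\beta$ agree within a factor $K$. Moreover,

$$a-\frac{d}{dt}\log\beta_i=O(\tau_0)+R(\partial_ug-\kappa')+R\frac{\kappa'}{\kappa}\Big(\kappa-g-\frac eR\Big).$$

Both brackets are at most $Kh^2$, and $|\kappa'/\kappa|\le K/h$. The expression is thus at most $K/h^2$, and its integral over the window is at most $K$. It follows that, throughout the window, $|q/\beta_i|$ is at most $K$ times its initial value plus $K\mathcal Nh$. In the first window this gives $|q|\le K\mathcal N/h$.

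*Pinned motion.* By Lemma 2(iv) and Eq. (5), $a\le-1/(Kh^2)$. Hence

$$|q(t)|\le K\mathcal N\big(h^{-1}e^{-(t-t_1-Lh^2)/(Kh^2)}+h^2\big).$$

The second window therefore begins, and ends, with $|q/\beta_2|\le K\mathcal Nh$. The two windows and the pinned motion contribute at most $K\mathcal Nh$ to $\int|q|$.

Applying the free-motion estimate once more, we obtain for $R\ge R_*$

$$|q(t_+)|+\int_{t_-}^{t_+}|q|\,dt\le C\sigma\mathcal N.$$

Since $|b|\le\sup|p|$, we have $\mathcal N\le C+C\sigma\mathcal N$, so $\mathcal N\le C$. After $t_+$, therefore,

$$(p,q)=p(t_+)(\sin t,\cos t)+O(\sigma).$$

Up to sign, $D\Pi$ sends the initial variation to

$$\Big(p(T'),\ \ q(T'+s)-q(T')\,\frac{\dot y(T'+s)}{\dot y(T')}\Big),\qquad -\tau_0\le s\le0.$$

The ratio is $1+O(\sigma)$ and $T'=\pi+O(\sigma)$. Both components are thus $O(\sigma)$. ∎

## IV. Energy spectrum and critical damping

By Theorem 1, the time average of $(x^2+y^2)/2$ along $\Gamma_n$ is

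$$\mathcal E_n=\frac{r_n^2}{2T}\int_0^T(X^2+Y^2)\,dt+O(n)=2\pi^2(1+O(\tau_0))\,n^2+O(n),$$

and its frequency tends to $\Omega_c=\pi/T$. This establishes the quadratic spectrum and nearly constant frequency predicted in [2]. We now determine where the spectrum ends.

**Theorem 2.** *Let $f=0$, $\zeta\ge0$ and $\nu=\zeta-\zeta_c\ne0$. Every periodic solution satisfies*

$$\max|y|\le\max\Big\{K,\ \frac{2+C\sigma}{|\nu|}\Big\}.$$

*Thus $\zeta_c$ is the only damping with an unbounded family of periodic orbits. For small $|\nu|$, the ladder of Theorem 1 extends to*

$$n_{\max}=\frac{1+O(\sigma)}{\pi|\zeta-\zeta_c|},\tag{13}$$

*and no periodic orbit lies beyond this height.*

*Proof.* Take a nonzero periodic solution. Multiplying Eq. (3) by $y$ and integrating over a period gives $\zeta\le\alpha\tau_0$. Hence $\nu=O(\tau_0)$.

With $\varrho=(x^2+y^2)^{1/2}$, we have

$$|\dot\varrho|\le|\ddot x+x|\le C\tau_0\max_{[t-\tau_0,t]}\varrho.$$

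At a global maximum of $\varrho$, the function $e^t\varrho$ dominates its past values. Whenever it does so, $|\dot\varrho|<\varrho$, and it continues to do so. By periodicity it does so at all times, and $\ddot x+x=O(\tau_0\varrho)$.

The solution thus has a periodic sequence of turning points, with $R_{j+1}/R_j=1+O(\tau_0)$ and $D_j=O(\tau_0R_j)$. Proposition 3 applies whenever $R_j\ge R_*$. Define

$$\Theta_j=\frac{D_j}{1+|\nu|R_j+R_*^2/R_j}.$$

If $R_j\le2R_*$, then $\Theta_j\le1$. Otherwise Eqs. (10) and (12) give $\Theta_j\le C\sigma(1+\Theta_{j-1})$. Taking the maximum over $j$ shows that $\Theta_j\le1$ always. For $R_j\ge R_*^2$, Eq. (10) now yields

$$\big|R_{j+1}-R_j+\tfrac\pi2\nu R_j\big|\le\pi+C\sigma(1+|\nu|R_j).$$

Suppose $\max R_j\ge2R_*^2$. If $\nu>0$, use the step that ends at the maximum. If $\nu<0$, use the step that starts there. In both cases the left-hand side is at least $\frac\pi2|\nu|R_j$, so $|\nu|R_j\le2+C\sigma$. ∎

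**Theorem 3.** *With $\Lambda=\log(1/\tau_0)$,*

$$\zeta_c=\frac{\alpha\tau_0}{2}+\frac{\alpha(12\alpha-5)}{96}\,\tau_0^3+O(\tau_0^4\Lambda^2).$$

*In the original units this is Eq. (2).*

*Proof.* All time integrals run over $[0,T]$. Put $\mu=\zeta_c-\epsilon$ and write $g=-X-\mu Y+\epsilon Y\cos u+G$, where

$$G=\alpha\int_0^{\tau(u)}[Y(t-s)-Y(t)]\,ds=-\frac\alpha2\tau(u)^2\cos t+O(\tau_0^3),\qquad \partial_tG=O(\tau_0^2).$$

Let $m=\langle g\rangle$, $\tilde G=G-\langle G\rangle$ and $g_0=m+\epsilon Y\cos u$. Then

$$g=g_0+\tilde G,\qquad \bar g_0=\operatorname{sgn}(m)\sqrt{(m^2-\epsilon^2Y^2)_+}.$$

Since $\int Y\bar g=\int XY=0$,

$$\mu\int Y^2=\int Y\langle G\rangle+\int Y(\bar g_0-m)+\int Y(\bar g-\bar g_0).\tag{14}$$

Both $|\bar g-m|$ and $|\bar g_0-m|$ are at most $C\min(\tau_0,\tau_0^2/d)$, so their integrals are $O(\tau_0^2\Lambda)$. Equation (14) gives $\mu=O(\tau_0^2\Lambda)$, and hence $\int|\dot Y+X|=O(\tau_0^2\Lambda)$. For a constant $c$ near $1$, it follows that

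$$Y^2=c^2-m^2+O(\tau_0^2\Lambda),\qquad \dot m=-Y+O(\tau_0^2\Lambda).$$

We evaluate the three terms of Eq. (14) in turn.

*First term.* By antiperiodicity,

$$\int Y(t)[Y(t-s)-Y(t)]\,dt=-\frac12\int[Y(t-s)-Y(t)]^2dt=-\frac{s^2}{2}\Big(\frac\pi2+O(\tau_0)\Big).$$

Since $\langle\tau^3\rangle=5\tau_0^3/16$, this term is $-\frac\pi2\cdot\frac{5\alpha}{96}\tau_0^3+O(\tau_0^4)$.

*Second term.* Replace the factor $Y$ by $-\dot m$, and replace $Y^2$ inside $\bar g_0$ by $c^2-m^2$. Each change costs $O(\tau_0^4\Lambda^2)$. For the second change we use

$$|\sqrt{a_+}-\sqrt{b_+}|\le|a-b|\,|a|^{-1/2},\qquad \int|m^2-\epsilon^2(c^2-m^2)|^{-1/2}dt=O(\Lambda).$$

What remains is the integral of $\dot m$ times an odd function of $m$. It vanishes because $m(T)=-m(0)$.

*Third term.* For $d\ge C\tau_0$ we have $|m|\asymp d$ and $\tilde G=O(\tau_0^2d)$. Along $g_\theta=g_0+\theta\tilde G$, $0\le\theta\le1$,

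$$\partial_\theta\bar g_\theta=\big\langle\tilde G\,(\bar g_\theta/g_\theta)^2\big\rangle=-\frac{2\epsilon Y}{m}\langle\tilde G\cos u\rangle+O(\tau_0^4/d)=\frac{\alpha^2\tau_0^3}{8}\,Y+O(\tau_0^4/d).$$

Here we used $\langle\tau^2\cos u\rangle=\tau_0^2/4$ and $m=\cos t+O(\tau_0)$.

For $d\le C\tau_0$ we have $\tilde G=O(\tau_0^3)$. Monotonicity of the harmonic mean and the square-root inequality give

$$|\bar g-\bar g_0|\le C\tau_0^4\,|m^2-\epsilon^2Y^2|^{-1/2}.$$

The third term is therefore $\frac\pi2\cdot\frac{\alpha^2}{8}\tau_0^3+O(\tau_0^4\Lambda)$.

Dividing Eq. (14) by $\int Y^2=\pi/2+O(\tau_0)$ finishes the proof. ∎

Consequently, if $7\alpha\ne5k$ in the original units and $\tau_0$ is small, the tuning $\zeta=\alpha\tau_0/2$ of [2] gives only a bounded spectrum.

The proofs of Theorems 1 and 2 also apply to the truncated equation $\ddot x+(\mu-\epsilon\cos\dot x)\dot x+x=0$ of [2], on replacing the delay integral by $\tau(y)y$. Its critical value is $\mu=0$, where the reversal $(X,t)\to-(X,t)$ closes the orbit of Eq. (4). At fixed small $\epsilon$, the exponent in Eq. (13) thus replaces $2/3$ for that equation as well.

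## V. Driven transitions between quantized orbits

We now take $\zeta=\zeta_c$. The oscillator starts on $\Gamma_n$, at its left turning point at $t=0$, and the force acts for a finite time.

**Theorem 4.** *(a) If $n\ge n_*$ and $|f|\le\pi/2-C\sigma$, the oscillator returns to $\Gamma_n$, whatever the waveform and duration of the force.*

*(b) Let $|f|\le F$ be supported in $[0,JT]$, with $n\ge2n_*$ and $J(1+F)\le\sigma n$. Suppose that each of the numbers*

$$W_j=\frac1{2\pi}\int_{(j-1/2)T}^{(j+1/2)T}f(t)\sin\Omega_ct\,dt,\qquad 0\le j\le J,$$

*is at distance at least $C\sigma(1+F)$ from $\mathbb Z+\frac12$. Then the oscillator converges to $\Gamma_{n'}$, where*

$$n'=n+\sum_{j=0}^J[W_j]\tag{15}$$

*and $[\,\cdot\,]$ denotes the nearest integer.*

*Proof.* Let $T_j$ be the successive turning times. Let $R_j$, $D_j$ and $I_j^\pm$ be the quantities of Proposition 3 for the $j$th half-cycle, after reflection by $(-1)^j$, and put $I_{-1}^+=0$. In both cases $\sigma(1+\sup|f|)$ is small, so $D_j\le1$ persists.

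Suppose that $R_j=r_{n_j}+I^+_{j-1}+O(\sigma(1+F))$, where $F$ bounds $|f|$. This holds initially with $n_0=n$. By Eq. (10) it holds at the next step with

$$n_{j+1}=n_j+\Big[\frac{I^+_{j-1}+I^-_j}{2\pi}\Big],\tag{16}$$

provided the fraction is at least $C\sigma(1+F)$ from a half-integer. The error does not accumulate, because each rounding removes it.

In case (a), $|I^+_{j-1}+I_j^-|\le2\sup|f|\le\pi-C\sigma$, so $n_j=n$ for all $j$.

In case (b), the total change of level is at most $2\sigma n$, so $R_j\asymp n$. Equation (11) gives $T_j-jT=O(J(1+F)/n)=O(\sigma)$. Hence $I^+_{j-1}+I^-_j=2\pi W_j+O(\sigma F)$, and Eq. (16) sums to Eq. (15).

After the force ends, the state enters the basin described in Theorem 1. ∎

The rule has a simple meaning. The oscillator accumulates the weighted impulse between two consecutive velocity peaks, keeps the nearest whole number of quanta, and discards the remainder.

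## VI. Resonance curves and amplitude locking

Consider the pulse $f=F\cos(\Omega(t-T/2)+\phi)$, acting for $J$ half-periods from $t=T/2$. With $\rho=\Omega/\Omega_c$, direct integration gives $W_0=0$ and

$$W_j=\frac{F}{\pi\Omega_c}\,\frac{\rho\cos(\pi\rho/2)}{1-\rho^2}\,\cos\Big(\phi+\pi(\rho-1)\big(j-\tfrac12\big)\Big),\qquad 1\le j\le J.\tag{17}$$

Under the hypotheses of Theorem 4(b), Eqs. (15) and (17) give the stepped resonance curve, including the beats of a detuned pulse. At resonance,

$$n'-n=J\Big[\frac{F\cos\phi}{4\Omega_c}\Big].$$

For high initial levels the phase is therefore decisive, unlike in the low-level simulations of [2].

At resonance we can also remove the restriction on the duration.

**Theorem 5.** *Let $f=F\cos\Omega_c(t-t_0)$ for $t_0\le t\le t_0+JT$, and $f=0$ otherwise, where $J\ge1$ is any integer. Suppose that $\Delta=[F/4]\ne0$, that $F/4$ is at least $C\sigma|F|$ from $\mathbb Z+\frac12$, and that $n,\ n+J\Delta\ge n_*$.*

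*If $F>0$, the final orbit is $\Gamma_{n+J\Delta}$ whenever $|t_0-T/2|\le\sigma$. If $F<0$, the same holds for an interval of starting times $t_0=T/2+O(\sigma)$.*

*In particular, one pulse with $|F|=4$ connects any two distinct levels above $n_*$.*

*Proof.* Let $\theta_j=T_j+T/2-t_0-jT$ measure the lag of the oscillator behind the drive. In the $j$th half-cycle, with local time $s$, the reflected force is $F\sin\Omega_c(s+\theta_j)$ while it is on.

Suppose the lags are $O(\sigma)$. Then $I_0^-$ and $I_J^+$ are $O(\sigma|F|)$, and the integrals between them equal $\frac\pi4F+O(\sigma|F|)$. Equation (16) gives $J$ jumps of size $\Delta$. It remains to control the lags.

By Eq. (11), every step changes the lag by at most $C|F|/R_j\le\sigma$. For $1\le j\le J-1$,

$$\theta_{j+1}=\theta_j-\frac{F}{R_j}\Big(\frac\pi2\sin\theta_j+O(\sigma)\Big).$$

Choose $\theta_*=C_2\sigma$, with $C_2\ge4$ so large that the bracket has the sign of $\theta_j$ whenever $\theta_*/2\le|\theta_j|\le\theta_*$.

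For $F>0$, the band $|\theta|\le\theta_*$ is invariant and contains $\theta_1$. This proves the first claim.

For $F<0$, the edges of the band are mapped outward. As $\theta_0$ ranges over $[-2\theta_*,2\theta_*]$, the lag $\theta_1$ crosses the band. Suppose that on a closed interval of starting times $\theta_1,\dots,\theta_j$ lie in the band, and $\theta_j$ takes both edge values. Turning times are transversal, so $\theta_{j+1}$ depends continuously on $t_0$, and it takes values beyond both edges. A subinterval therefore has the same property with $j+1$ in place of $j$. Induction up to $J$ completes the proof. ∎

This proves amplitude locking at high levels. For a pulse of $N$ full cycles, the final level is constant on plateaus in $F$, and neighbouring plateaus differ by exactly $2N$ levels. In the range $\sigma|F|\ll1$, the plateau width is $4+O(\sigma|F|)$, independently of $N$ and of the initial level. In the units of Eq. (1), it is $2\omega/\lambda$ to leading order.

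## VII. Discussion and conclusion

At large amplitude, the levels of the retarded oscillator arise from a short pinning event in each half-cycle. This event corrects any amplitude error smaller than about half the level spacing. That fixed tolerance explains both the length of the ladder and the threshold and plateaus of the driven response. Transitions in both directions occur at exact resonance, although downward ones need accurate timing because their phase is unstable.

The results have definite limits. The constants $\tau_*$ and $n_*$ are not computed, so the particular delays simulated in [2] are not certified, and levels below $n_*$ are not treated. We have not excluded additional cycles in the narrow strips between the basins. Equation (13) therefore gives the height of the spectrum and, up to the $n_*$ lowest levels, a lower bound on the number of stable cycles. A natural next step is a description that is uniform in $n$ and joins the averaging regime to the pinning regime.
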